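\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{bigprop}[bigthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Id}{\mathrm{Id}}
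\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Small perturbations of cscK metrics]{Small perturbation theorem for
constant scalar curvature K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Savin's small perturbation theorem from the complex Monge-Amp\`ere
equation to K\"ahler metrics of bounded scalar curvature whose volume form is
bounded above. On complex surfaces, a gradient bound on the potential can
replace the bound on the volume form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Small perturbations of the flat potential}

Let $\vp$ be a smooth strictly plurisubharmonic (psh) function on the unit
ball $B_1\subset\C^n$, and let $g=(\vp_{j\bar k})$ be the associated K\"ahler
metric. Its scalar curvature $S$ is determined by the system
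\begin{equation}\label{csck}
\det(\vp_{j\bar k})=e^F,\qquad LF=-S,\qquad\text{where }
L:=g^{j\bar k}\partial_j\partial_{\bar k}.
\end{equation}
When $F=0$, Savin's theorem \cite{Sav} applies: if $\vp$ is uniformly close to
$|z|^2$, then it is close to $|z|^2$ with all its derivatives on a smaller
ball. No bound on the ellipticity of the equation is needed beforehand. So
information on potentials, which is what pluripotential theory provides, turns
into information on metrics.

We address the corresponding problem for constant scalar curvature K\"ahler
(cscK) metrics: does closeness of the potentials force closeness of the
metrics? On a compact manifold, Chen and Cheng \cite{CC} estimate $F$ by
global applications of the maximum principle. On a ball, the boundary values
of $F$ are unknown, and $F$ solves an equation whose coefficients are not
controlled. The local results we know of therefore assume integral bounds on
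$g$ and $g^{-1}$, or assume from the start that $F$ is uniformly small.

Here is our main result. The constant $K$ in it may be arbitrarily large.

\begin{bigthm}\label{thmA}
Given $K\ge1$, $\ep>0$ and $\alpha,\gamma\in(0,1)$, there is
$\delta=\delta(n,K,\ep,\alpha,\gamma)>0$ with the following property. Let
$\vp$ be smooth and strictly psh on $B_1\subset\C^n$, with $|S|\le K$ and
$\big|\vp-|z|^2\big|\le\delta$. Assume that one of these conditions holds on
$B_1$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\det(\vp_{j\bar k})\le K$;
\item $\det(\vp_{j\bar k})\ge K^{-1}$ and $\|\vp\|_{C^\gamma}\le K$;
\item $n=2$ and $|\nabla\vp|\le K$.
\end{enumerate}
Then
\[\big\|\vp-|z|^2\big\|_{C^{3,\alpha}(B_{1/2})}\le\ep .\]
\end{bigthm}

Rescaling to small balls and to large balls gives two consequences.

\begin{bigcor}[Smooth convergence]\label{corB}
Let $\vp_k$ be smooth strictly psh functions on an open subset of $\C^n$, with
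constant and uniformly bounded scalar curvatures, which converge locally
uniformly to $\vp$. Let $x$ be a point at which $\vp$ has a second order
Taylor expansion with positive definite Levi form. Assume one of the
following:
\begin{enumerate}[label=$\bullet$]
\item the volume densities are uniformly bounded above;
\item they have a uniform positive lower bound, $\vp$ is $C^2$, and
$\vp_k\to\vp$ in $C^\gamma_{\rm loc}$ for some $\gamma\in(0,1)$;
\item $n=2$, $\vp$ is $C^2$, and $\vp_k\to\vp$ in $C^1_{\rm loc}$.
\end{enumerate}
Then $\vp_k\to\vp$ in $C^\infty$ on a neighborhood of $x$.
\end{bigcor}

\begin{bigcor}[Liouville theorem]\label{corC}
Let $\vp$ be the potential of a scalar-flat K\"ahler metric on $\C^n$, not
assumed to be complete, with $\vp=|z|^2+o(|z|^2)$ at infinity. Assume one of
the following:
\begin{enumerate}[label=$\bullet$]
\item $\sup F<+\infty$;
\item $\inf F>-\infty$ and $|\nabla\vp|=O(|z|)$;
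\item $n=2$ and $|\nabla\vp|=O(|z|)$.
\end{enumerate}
Then $\vp-|z|^2$ is affine.
\end{bigcor}

The problem thus has a positive answer on surfaces for the $C^1$ topology,
without any further assumption. It has a positive answer in every dimension
for the $C^0$ topology when the volume form is bounded above. We do not know
whether Theorem~\ref{thmA} holds when (a), (b) and (c) are all dropped.
Uniform closeness cannot be weakened to $L^p$ closeness, see
Remark~\ref{sharp}.

\medskip
\noindent$\bullet$ {\bf Comparison with known results.}

$\circ$ When $F=0$, Theorem~\ref{thmA} is a case of \cite{Sav}, and
Corollary~\ref{corC} is due to Y.~Wang \cite{Wang}.

$\circ$ When $g$ is already close to a smooth metric in $L^\infty$, He and
Zeng \cite{HZ} proved regularity, even for weak solutions of the cscK
equation.

$\circ$ When $g$ and $g^{-1}$ are bounded in $L^p$ for a large $p=p(n)$, Chen
and Cheng \cite{CC} obtained interior estimates and a Liouville theorem. Their
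results do not require smallness, but they do require control of second
derivatives.

$\circ$ When both $\vp-|z|^2$ and $F$ are uniformly small, Cheng and Xu
\cite{CX} proved these $L^p$ bounds, and Xu \cite{Xu} proved H\"older
estimates for $L$. The main new point of Theorem~\ref{thmA} is that the
smallness of $F$ is a conclusion. At the outset, $F$ may be arbitrarily large
on one side.

\medskip
\noindent$\bullet$ {\bf Outline of the proof of Theorem~\ref{thmA}.}
We first show that $F$ is small outside a set of small measure. It remains to
prove that this set does not meet the interior. We rescale repeatedly around a
point, following Caffarelli \cite{Caf} and Cheng-Xu \cite{CX}, and compare the
potential at each scale with a Ricci-flat one. Each rescaling multiplies the
size of the bad set by a fixed constant. We beat this loss with a weighted
integral of $(|F|-t)_+$, which decreases by an arbitrarily small factor from
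one scale to the next.

\subsection{Subharmonic functions with thin support}

The decrease just mentioned comes from an inequality which holds for every
K\"ahler potential. Set $\mu:=e^FdV$, where $dV$ is Lebesgue measure, and
$T:=L|z|^2=\tr g^{-1}$.

\begin{bigprop}\label{propD}
There are constants $\sigma_0,C>0$ depending only on $n$ such that the
following holds. Let $w\ge0$ and $b$ be smooth on $\ol B_{1/2}$, with
$Lw\ge0$. Assume that $|b|\le\sigma$ for some $\sigma\in(0,\sigma_0]$ and that
$Lb\ge1+T$ on $\{w>0\}$. Then
\[\int_{B_{1/8}}w\,(1+T)\,d\mu\le C\sigma\int_{B_{1/4}}Lw\,d\mu .\]
\end{bigprop}

The right-hand side is at most $C\sigma\int_{B_{1/2}}wT\,d\mu$, so the
inequality can be iterated. When $w$ is a truncation of $\pm F$, it is also
controlled by a one-sided bound on $F$, and this starts the iteration.

\medskip
\noindent$\bullet$ {\bf Relation to auxiliary Monge-Amp\`ere equations.}
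We construct $b$ by solving a Monge-Amp\`ere equation whose right-hand side is
concentrated on the bad set. The use of such solutions as barriers for $L$,
without any bound on the Ricci curvature, is due to Chen-Cheng \cite{CC}. It
was developed by Guo-Phong-Tong \cite{GPT} and Guo-Phong-Song-Sturm
\cite{GPSS}. The solution is estimated by Ko{\l}odziej's method \cite{Kol}.

\section{Auxiliary Monge-Amp\`ere equations}

\subsection{Notation and background}

We write $B_r$ for the ball of radius $r$ centered at the origin,
$dd^c=i\partial\bar\partial$ and $\MA(u)=\det(u_{j\bar k})$. For a real
function $v$, we denote by $|\nabla v|$ the Euclidean norm of its gradient and
set $|\partial v|^2:=g^{j\bar k}v_jv_{\bar k}$. We also set
\[\nu:=(1+e^F)\,dV=dV+\mu .\]
Unless otherwise indicated, $C$ denotes a constant depending only on $n$.

Since $dd^c\vp$ is closed, $L$ is symmetric with respect to $\mu$: one has
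$\int uLv\,d\mu=\int vLu\,d\mu$ if $u$ or $v$ has compact support. For $u$
smooth and psh, the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
Lu\ge n\big(e^{-F}\MA(u)\big)^{1/n}.
\end{equation}
If $|\vp|\le2$ on $B_1$, the Chern-Levine-Nirenberg inequalities give
\begin{equation}\label{cln}
\int_{B_{3/4}}(1+T)\,d\mu+\int_{B_{3/4}}\tr g\,dV\le C .
\end{equation}
As $|\nabla v|^2\le4\,(\tr g)\,|\partial v|^2$, it follows that for every ball
$B\subset B_{3/4}$,
\begin{equation}\label{grad}
\int_B|\nabla v|\,dV\le C\Big(\int_B|\partial v|^2\,dV\Big)^{1/2}.
\end{equation}
We will combine this with the Poincar\'e inequality
$\int_Bv\,dV\le C\int_B|\nabla v|\,dV$, which holds for Lipschitz functions
$v\ge0$ vanishing on at least half of $B$.

The following results are used without proof.

\begin{enumerate}[label=(F.\arabic*)]
\item\label{F1} \cite{CKNS} On a closed ball, the equation $\MA(u)=f$, with
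$f$ smooth and positive and with smooth boundary data, has a strictly psh
solution which is smooth up to the boundary.

\item\label{F2} \cite{Sav} If $u$ is smooth and psh on $B_{1/2}$, $\MA(u)=1$,
and $\big|u-|z|^2\big|\le\delta$ with $\delta$ smaller than a dimensional
constant, then $\big\|u-|z|^2\big\|_{C^3(B_{1/4})}\le C\delta$. Savin's
theorem gives a $C^{2,\alpha}$ bound. The linear dependence on $\delta$ then
follows from Schauder estimates for the linear equation satisfied by
$u-|z|^2$.

\item\label{F3} \cite{BT,Kol,GZ} Let $D$ be a ball and let
\[\Capa(A,D):=\sup\Big\{\int_A(dd^cu)^n\;;\ u\text{ psh on }D,\
-1\le u\le0\Big\}.\]
This capacity decreases when $D$ increases, it is continuous along decreasing
sequences of compact sets, and $\Vol(A)\le C_D\Capa(A,D)^3$. If $u$ is psh,
continuous on $\ol D$ and zero on $\partial D$, then
\begin{equation}\label{capcomp}
t^n\Capa(\{u<-s-t\},D)\le\int_{\{u<-s\}}(dd^cu)^n\qquad(s\ge0,\ t>0).
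\end{equation}
If $A\subset D$ is a finite union of closed balls, its relative extremal
function $h$ is psh and continuous, equals $-1$ on $A$ and $0$ on
$\partial D$, and $\int_D(dd^ch)^n=\Capa(A,D)$.
\end{enumerate}

\subsection{Small potentials for small sets}

Fix $\gamma\in(0,1)$ and set $\kappa:=\gamma/2n$. Inequalities like the next
one are known for H\"older potentials \cite{DNS,KN}. We include the argument
because we need the dependence on $K$.

\begin{lem}\label{volcap}
If $\vp$ satisfies \textup{(a)} or \textup{(b)}, then every compact set
$A\subset B_{3/4}$ satisfies
\[\nu(A)\le CK^n\Capa(A,B_{7/8})^{1+\kappa}.\]
\end{lem}

\begin{proof}
Capacities are taken relative to $B_{7/8}$, so that $\Capa(A)\le C$. The
volume bound in \ref{F3} handles the term $dV$, and also the term $\mu$ in
case (a).

Assume (b). We may suppose that $A$ is a finite union of closed balls, with
extremal function $h$. Let $u:=\vp/K$, and let $u_r$ be its standard
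mollification at scale $r<1/8$. On $B_{7/8}$ we have $|u-u_r|\le r^\gamma$ and
$0\le dd^cu_r\le Cr^{-2}dd^c|z|^2$.

The function $w:=\max(h,-\frac12)-h$ takes values in $[0,\frac12]$, equals
$\frac12$ on $A$, and is supported in $A':=\{h\le-\frac12\}$. By
\eqref{capcomp}, $\Capa(A')\le3^n\Capa(A)$. Integration by parts gives
\[\frac12\int_A(dd^cu)^n\le\int w\,(dd^cu_r)^n
+\int(u-u_r)\,dd^cw\wedge\sum_{j=0}^{n-1}(dd^cu)^j\wedge(dd^cu_r)^{n-1-j}.\]
The first term on the right is at most
$Cr^{-2n}\Vol(A')\le Cr^{-2n}\Capa(A)^3$. The measure in the second term is
supported in $A'$, and it is a difference of sums of mixed Monge-Amp\`ere
measures of psh functions bounded by $1$. So the second term is at most
$Cr^\gamma\Capa(A)$. It remains to take $r=c\Capa(A)^{1/2n}$ with $c=c(n)$
small.
\end{proof}

\begin{prop}\label{aux}
There are $C_1,\theta>0$ depending only on $n$ and $\gamma$ with the following
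property. Assume that $\vp$ satisfies \textup{(a)} or \textup{(b)}. Let
$E\subset\ol B_{1/2}$ be compact and let $\tau>C_1K\nu(E)^\theta$. Then there
is a smooth psh function $\psi$ on $\ol B_{3/4}$ such that
\[-\tau\le\psi\le0,\qquad\text{and}\qquad\MA(\psi)\ge1+e^F\ \text{ on }E.\]
In particular, $L\psi\ge n$ on $E$.
\end{prop}

\begin{proof}
Let $m>\nu(E)$. Choose a smooth function $0<f\le1$ on $\ol B_{3/4}$ with $f=1$
on $E$ and $\int f\,d\nu<m$. By \ref{F1}, we can solve $\MA(\psi)=f(1+e^F)$ on
$B_{3/4}$ with zero boundary values.

Set $y(s):=\int_{\{\psi<-s\}}f\,d\nu$. Lemma~\ref{volcap} and \eqref{capcomp}
yield
\[y(s+t)\le CK^nt^{-n(1+\kappa)}y(s)^{1+\kappa}\qquad(s\ge0,\ t>0).\]
By De Giorgi's iteration lemma, $y(d)=0$ when
$d^{n(1+\kappa)}=C(n,\gamma)K^nm^\kappa$. As $f>0$, this means that
$\psi\ge-d\ge-C_1Km^\theta$, with $\theta:=\frac{\kappa}{n(1+\kappa)}$. Now
take $m$ close enough to $\nu(E)$. The last assertion follows from
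\eqref{amgm}.
\end{proof}

\section{Construction and use of barriers}

\subsection{Two estimates}

\begin{defi}
A \emph{$\sigma$-barrier} on a set $E\subset\ol B_{1/2}$ is a smooth function
$b$ on $\ol B_{1/2}$ such that $|b|\le\sigma$ everywhere and $Lb\ge1+T$ on
$E$.
\end{defi}

If $\big|\vp-|z|^2\big|\le\delta$ and $\psi$ is given by
Proposition~\ref{aux}, then
\begin{equation}\label{barrier}
b:=|z|^2-\vp+2\psi\quad\text{is a $(\delta+2\tau)$-barrier on }E,
\end{equation}
because $Lb\ge T-n+2n$ on $E$.

We fix smooth functions $\beta$ and $\chi$ with values in $[0,1]$. The
function $\beta$ vanishes on $B_{1/8}$ and equals $1$ outside $B_{1/4}$. The
function $\chi$ equals $1$ on $B_{1/4}$ and is supported in $B_{1/2}$. There
is $C_0=C_0(n)$ such that $|L\beta|+|L\chi|\le C_0T$. Set $A:=C_0+2$. If $b$
is a barrier on $E$, then
\begin{equation}\label{Theta}
\Theta:=\beta-Ab\quad\text{satisfies}\quad L\Theta\le-2(1+T)\ \text{ on }E.
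\end{equation}

\begin{lem}\label{maxp}
Let $w$ be smooth on $\ol B_{1/2}$, with $w\le M$ and $Lw\ge-M$ for some
$M>0$. If there is a $\sigma$-barrier on $\{w>0\}$, then $w\le2A\sigma M$ on
$B_{1/8}$.
\end{lem}

\begin{proof}
By \eqref{Theta}, $L(w-M\Theta)>0$ on $\{w>0\}$. Hence $w-M\Theta$ attains its
maximum on $\partial B_{1/2}$ or at a point where $w\le0$. In both cases
$w-M\beta\le0$ at that point, so the maximum is at most $A\sigma M$. Finally,
$\Theta\le A\sigma$ on $B_{1/8}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propD}]
Set $\sigma_0:=1/3A$. Let $G$ be a smooth concave function on $\mathbb R$ with
$G'=1$ on $(-\infty,A\sigma]$ and $G=0$ on $[2A\sigma,+\infty)$, and let
$\zeta:=G(\Theta)$.

Since $\Theta\ge-A\sigma$, we have $-3A\sigma\le\zeta\le0$. Outside $B_{1/4}$
we have $\Theta\ge1-A\sigma\ge2A\sigma$, so $\zeta=0$ there. On $B_{1/8}$ we
have $G'(\Theta)=1$. Moreover, concavity and \eqref{Theta} give
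\[L\zeta\le-2G'(\Theta)(1+T)\le0\qquad\text{on }\{w>0\}.\]
Therefore
\[\int_{B_{1/8}}w(1+T)\,d\mu\le-\int wL\zeta\,d\mu=-\int\zeta\,Lw\,d\mu
\le3A\sigma\int_{B_{1/4}}Lw\,d\mu.\qedhere\]
\end{proof}

\subsection{Decay of the excess}

\begin{set}\label{setup}
Let $K\ge1$ and $0<\delta\le1$. The function $\vp$ is smooth and strictly psh
on $B_1$, it satisfies $|S|\le1$ and $\big|\vp-|z|^2\big|\le\delta$, and one
of the conditions (a), (b) holds. For $t>0$, we set
\[m_r(t):=\nu\big(B_r\cap\{|F|\ge t\}\big),\qquad
J_r(t):=\int_{B_r}(|F|-t)_+(1+T)\,d\mu .\]
We call $J_r(t)$ the excess.
\end{set}

We need both quantities because the weight in $J_r$ may be tiny where $F$ is
very negative.

\begin{prop}\label{decay}
In Setup~\ref{setup}, let $t,\tau>0$ satisfy
\[t+2\tau\le1,\qquad\delta+2\tau\le\sigma_0,\qquad C_1Km_1(t)^\theta<\tau .\]
Then the following holds, with $C_2$ depending only on $n$.
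\begin{enumerate}[label=$(\roman*)$]
\item $J_{1/8}(t+2\tau)\le C_2(\delta+\tau)\min\{J_1(t),\,1+\log K\}$.
\item If $J_1(t)\le1$ and $m_1(t)\le\frac12\Vol(B_{1/4})$, then
$m_{1/8}(t+2\tau)\le C_2\tau^{-1}J_1(t)^{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $J:=J_1(t)$.

\medskip
\noindent{\bf Proof of $(i)$.}
Apply Proposition~\ref{aux} to $E:=\ol B_{1/2}\cap\{|F|\ge t\}$ to get $\psi$.
Choose a smooth, convex, non-decreasing function $f$ with
$(s-t-\tau)_+\le f(s)\le(s-t)_+$, and set
\[w_\pm:=f(\pm F+\psi)\qquad\text{on }\ol B_{1/2}.\]
Since $-\tau\le\psi\le0$, we have
\[w_\pm\le(\pm F-t)_+\qquad\text{and}\qquad w_++w_-\ge(|F|-t-2\tau)_+ .\]
In particular $\{w_\pm>0\}\subset E$. On $E$ we have
$L(\pm F+\psi)\ge n-1\ge0$, so $Lw_\pm\ge0$ everywhere. By \eqref{barrier} and
Proposition~\ref{propD}, it is enough to show that
\[I_\pm:=\int\chi\,Lw_\pm\,d\mu=\int w_\pm L\chi\,d\mu
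\le C\min\{J,\,1+\log K\}.\]

The bound $I_\pm\le C_0J$ is clear. For the other one, fix a sign. Under
either (a) or (b), we have $\pm F\le\log K$ on $B_1$, or $\pm F\ge-\log K$ on
$B_1$. In the first case $w_\pm\le\log K$, and we conclude by \eqref{cln}. In
the second case $|w_\pm\mp F|\le1+\log K$, and \eqref{cln} gives
\[I_\pm=\mp\int\chi S\,d\mu+\int(w_\pm\mp F)L\chi\,d\mu\le C(1+\log K).\]

\medskip
\noindent{\bf Proof of $(ii)$.}
By Chebyshev's inequality,
\begin{equation}\label{cheb}
\mu\big(B_1\cap\{|F|\ge t+\tau\}\big)\le J/\tau .
\end{equation}
We have $\nu\le2\mu$ where $F\ge0$, and $\nu\le2\,dV$ where $F\le0$. So it
remains to bound the Lebesgue measure of $B_{1/8}\cap\{F\le-t-2\tau\}$.

Let $\xi$ be smooth, equal to $0$ on $(-\infty,t+\tau]$ and to $1$ on
$[t+2\tau,+\infty)$, with $0\le\xi'\le2/\tau$. Its primitive $\Xi$ vanishing
at $0$ satisfies $0\le\Xi(s)\le(s-t)_+$, and
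\[L\,\Xi(-F)=\xi'(-F)|\partial F|^2+\xi(-F)S .\]
Multiplying by $\chi$, integrating by parts and using \eqref{cheb}, we get
\[\int\chi\,\xi'(-F)|\partial F|^2d\mu\le C_0J+J/\tau\le CJ/\tau .\]
Set $v:=\xi(-F)$. Since $|F|\le1$ wherever $\xi'(-F)\neq0$, we obtain
$\int_{B_{1/4}}|\partial v|^2dV\le CJ/\tau^2$. By the assumption on $m_1(t)$,
the function $v$ vanishes on at least half of $B_{1/4}$. The Poincar\'e
inequality and \eqref{grad} now give
$\int_{B_{1/4}}v\,dV\le C\tau^{-1}J^{1/2}$, which is the required bound.
\end{proof}

\section{Pinching of the volume form}

\subsection{Passing to the next scale}

\begin{lem}\label{rescale}
There are constants $\rho\in(0,\frac1{16})$, $\delta_1\in(0,1)$ and $C_3\ge1$,
depending only on $n$, with the following property. Let $\vp$ be smooth and
strictly psh on $B_1$, with $\big|\vp-|z|^2\big|\le\delta\le\delta_1$. Let
$t\in[0,1]$ and $\tau\ge0$. Assume that $\psi$ is smooth and psh on
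$\ol B_{1/2}$, with $-\tau\le\psi\le0$ and $\MA(\psi)\ge1+e^F$ on $\{|F|>t\}$.

Then there are a holomorphic polynomial $P$ of degree at most two, with
coefficients bounded by $C_3\delta$, and a matrix $M$ with $\det M=1$ and
$\|M-\Id\|\le C_3\delta\le\frac12$, such that
\[\vp^\sharp(z):=\rho^{-2}(\vp-\Re P)(\rho Mz)\]
satisfies
\[\big|\vp^\sharp-|z|^2\big|\le\delta/2+C_3(t+\tau)\qquad\text{on }B_1.\]
\end{lem}

\begin{proof}
Solve $\MA(u)=1$ on $B_{1/2}$ with $u=\vp$ on the boundary. By the comparison
principle, $\big|u-|z|^2\big|\le\delta$.

Set $q:=\psi+2t(|z|^2-1)\le0$. Minkowski's determinant inequality gives
\begin{align*}
\MA(u+q)^{1/n}&\ge1+2t+\MA(\psi)^{1/n}\ge e^{F/n},\\
\MA(\vp+q)^{1/n}&\ge e^{F/n}+2t+\MA(\psi)^{1/n}\ge1 .
\end{align*}
The last inequality in each line uses the term $2t$ where $|F|\le t$, and the
term $\MA(\psi)^{1/n}$ elsewhere. Hence $u+q\le\vp$ and $\vp+q\le u$, so that
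$|\vp-u|\le\tau+2t$.

By \ref{F2}, on $B_{1/4}$ we can write $u=\Re P+H+R$. Here $P$ is as in the
statement, $H$ is a Hermitian form of determinant $1$ within $C\delta$ of
$|z|^2$, and $|R|\le C\delta|z|^3$. Let $M$ be the positive Hermitian matrix
such that $H(Mz)=|z|^2$. For $\delta_1$ small, $\|M-\Id\|\le\frac12$, and on
$B_1$ we get
\[\big|\vp^\sharp-|z|^2\big|\le8C\rho\,\delta+\rho^{-2}(\tau+2t).\]
It suffices to choose $\rho$ with $16C\rho\le1$.
\end{proof}

The map $z\mapsto\rho Mz$ sends $B_1$ into $B_{1/8}$, and
\[F^\sharp(z)=F(\rho Mz),\qquad S^\sharp(z)=\rho^2S(\rho Mz),\qquad
T^\sharp(z)\le4\,T(\rho Mz).\]
So there is $C_4=C_4(n)\ge1$ such that, for all $s>0$,
\begin{equation}\label{transf}
m_1^\sharp(s)\le C_4\,m_{1/8}(s),\qquad J_1^\sharp(s)\le C_4\,J_{1/8}(s).
\end{equation}
After increasing $C_4$, we also have the following: if $\vp$ satisfies (a) or
(b) with constant $K$, then $\vp^\sharp$ satisfies the same condition with
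constant $C_4K$.

\subsection{From small excess to a pointwise bound}

\begin{prop}\label{pinch}
There are $\delta_0,\eta_0>0$ depending only on $n$ and $\gamma$ with the
following property. For all $K\ge1$ and $\eta\in(0,\eta_0]$, there is
$\ep_0>0$ such that, in Setup~\ref{setup} with $\delta\le\delta_0$,
\[m_1(\eta)+J_1(\eta)\le\ep_0\quad\Longrightarrow\quad|F(0)|\le2\eta .\]
\end{prop}

\begin{proof}
The argument has two steps.

\medskip
\noindent{\bf Step 1. {\it Choice of the constants.}}

\smallskip\noindent
Set $\lambda:=(2C_4)^{-1/\theta}$. Choose
$\delta_0\le\min\{\delta_1,\sigma_0/3\}$ such that
$2C_2C_4\delta_0\le(\lambda/2)^2$, and set $\eta_0:=\delta_0/4C_3$. Given $K$
and $\eta$, choose $m_*\le\frac12\Vol(B_{1/4})$ and then
$\ep_0\le\min\{1,m_*\}$, both positive, such that
\[C_1Km_*^\theta<\eta/4,\qquad4C_2C_4\eta^{-1}\ep_0^{1/2}\le m_*\lambda .\]
Finally, set
\[K_j:=C_4^jK,\qquad t_j:=(2-2^{-j})\eta,\qquad\tau_j:=2^{-j-2}\eta .\]
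Then $t_j+2\tau_j=t_{j+1}\le2\eta\le1$ and $\tau_j\le\delta_0$.

\medskip
\noindent{\bf Step 2. {\it The iteration.}}

\smallskip\noindent
We construct potentials $\vp_j$ as in Setup~\ref{setup}, with constants $K_j$
and $\delta_0$, such that
\begin{equation}\label{induc}
m_1^{(j)}(t_j)\le m_*\lambda^j,\qquad
J_1^{(j)}(t_j)\le\ep_0(\lambda/2)^{2j}.
\end{equation}
Take $\vp_0:=\vp$, and suppose that $\vp_j$ has been constructed. Then
\[C_1K_j\,m_1^{(j)}(t_j)^\theta\le C_1Km_*^\theta\,2^{-j}<\tau_j .\]
So Propositions~\ref{aux} and \ref{decay} apply with $t=t_j$ and
$\tau=\tau_j$. The first one provides the function $\psi$ required in
Lemma~\ref{rescale}, and we set $\vp_{j+1}:=\vp_j^\sharp$. It satisfies
\[\big|\vp_{j+1}-|z|^2\big|\le\delta_0/2+2C_3\eta\le\delta_0 .\]
The second one, combined with \eqref{transf}, gives
\begin{align*}
J_1^{(j+1)}(t_{j+1})&\le2C_2C_4\delta_0\,J_1^{(j)}(t_j)
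\le\ep_0(\lambda/2)^{2j+2},\\
m_1^{(j+1)}(t_{j+1})&\le C_2C_4\tau_j^{-1}\ep_0^{1/2}(\lambda/2)^j
\le m_*\lambda^{j+1}.
\end{align*}
This completes the induction.

The function $F_j=\log\MA(\vp_j)$ is the composition of $F$ with a linear map
of norm at most $8^{-j}$. If $|F(0)|>2\eta$, then $|F_j|>t_j$ on the whole of
$B_1$ for large $j$, by continuity. This contradicts the first inequality in
\eqref{induc}.
\end{proof}

\subsection{Convergence of the volume forms}

We say that a sequence $(\vp_k)$ is \emph{asymptotically flat} if, for large
$k$, it satisfies Setup~\ref{setup} with a fixed $K$ and with $\delta_k\to0$.
For a ball $B(x,r)\subset B_1$, consider the dilation
\begin{equation}\label{dil}
\vp^{x,r}(z):=r^{-2}\big(\vp(x+rz)-|x|^2-2r\Re\langle z,x\rangle\big).
\end{equation}
Its metric is $g(x+rz)$ and its scalar curvature is $r^2S(x+rz)$. If $(\vp_k)$
is asymptotically flat, then so is $(\vp_k^{x_k,r})$, for any fixed $r$ and
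any centers $x_k\in\ol B_{1-r}$.

\begin{thm}\label{volconv}
If $(\vp_k)$ is asymptotically flat, then $F_k\to0$ locally uniformly on
$B_1$.
\end{thm}

\begin{proof}
In view of the dilations \eqref{dil}, it suffices to show that $F_k(0)\to0$.
We may assume that the same condition, (a) or (b), holds for all $k$. We often
omit the index $k$.

\medskip
\noindent{\bf Step 1. {\it $e^{F_k}\to1$ in $L^1(B_{1/16})$.}}

\smallskip\noindent
The Monge-Amp\`ere operator is continuous under uniform convergence, so
$e^{F_k}dV\to dV$ weakly.

Assume (a). From $Le^F=e^F(|\partial F|^2-S)$ and \eqref{cln}, we get
\[\int\chi|\partial e^F|^2dV=\int\chi e^F|\partial F|^2d\mu
=\int e^F(L\chi+\chi S)\,d\mu\le CK .\]
By \eqref{grad}, the sequence $(e^{F_k})$ is bounded in $W^{1,1}(B_{1/4})$. It
is therefore precompact in $L^1(B_{1/4})$, and its only cluster point is $1$.

Assume (b), and let $s:=\sqrt\delta\le1$. On $\{F<-s\}$, \eqref{amgm} gives
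$T\ge n+s$, hence
\[L(|z|^2-\vp)=T-n\ge\frac{s}{n+2}(1+T).\]
So $(n+2)s^{-1}(|z|^2-\vp)$ is an $(n+2)s$-barrier on this set. We apply
Lemma~\ref{maxp} to $w=-F-s$ with $M=1+\log K$, and obtain
$F\ge-C(1+\log K)\sqrt\delta$ on $B_{1/8}$. The claim now follows from the
weak convergence and the identity $|e^F-1|=(e^F-1)+2(1-e^F)_+$.

\medskip
\noindent{\bf Step 2. {\it Conclusion.}}

\smallskip\noindent
On $\{|F|\ge t\}$ we have $1+e^F\le C(t)|e^F-1|$. After a dilation with $x=0$
and $r=1/16$, we may therefore assume that $m_1(t)\to0$ for every $t>0$.

Fix $\eta\in(0,\eta_0]$, and choose $\tau_k\to0$ with
$\tau_k>C_1Km_1(\eta/2)^\theta$. For large $k$, Proposition~\ref{decay}~$(i)$
gives
\[J_{1/8}(\eta)\le C_2(\delta_k+\tau_k)(1+\log K)\longrightarrow0 .\]
After a further dilation with $r=1/8$, we have $m_1(\eta)+J_1(\eta)\to0$.
Proposition~\ref{pinch} shows that $|F_k(0)|\le2\eta$ for large $k$, and
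$\eta$ is arbitrarily small.
\end{proof}

\section{The small perturbation theorem}

We finish the proof as follows.
\begin{enumerate}[label=$\circ$]
\item In \S\ref{ssec1}, we pass from the volume form to the metric. This is
the regime studied in \cite{CX,Xu}, and the barriers above give a short direct
argument.
\item In \S\ref{ssec2}, we reduce case (c) to case (a).
\item In \S\ref{ssec3} and \S\ref{ssec4}, we prove Theorem~\ref{thmA} and its
corollaries.
\end{enumerate}

\subsection{Convergence of the metrics}\label{ssec1}

\begin{lem}\label{oscil}
There are $a,\delta_2\in(0,1)$ depending only on $n$ with the following
property. Assume that $|F|\le1$ and $\big|\vp-|z|^2\big|\le\delta_2$ on $B_1$.
Let $\Omega>0$, and let $v$ be smooth with $\osc_{B_1}v\le\Omega$ and
$|Lv|\le a\Omega$. Then
\[\osc_{B_{1/8}}v\le(1-a/2)\Omega .\]
\end{lem}

\begin{proof}
We may assume that $\Omega=1$ and $0\le v\le1$. Replacing $v$ with $1-v$ if
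necessary, we may also assume that $v\ge\frac12$ on at least half of
$B_{1/2}$.

Let $a<\frac14$. The function $w:=-\log(v+a)$ satisfies
$Lw\ge|\partial w|^2-1$. Let $\chi_1$ be a fixed cut-off function, equal to
$1$ on $B_{1/2}$ and supported in $B_{3/4}$, so that
$|\partial\chi_1|^2\le CT$. Integration by parts gives
\[\int\chi_1^2|\partial w|^2d\mu\le\int\chi_1^2\,d\mu
+2\int\chi_1|\partial\chi_1||\partial w|\,d\mu .\]
By Cauchy-Schwarz, \eqref{cln} and the bound $|F|\le1$, we get
$\int_{B_{1/2}}|\partial w|^2dV\le C$, with $C$ independent of $a$. The
Poincar\'e inequality and \eqref{grad} then bound
$\int_{B_{1/2}}(w-\log2)_+\,dV$. Hence $E:=\ol B_{1/2}\cap\{v\le a\}$
satisfies
\[\nu(E)\le C/\log(1/4a).\]

Condition (a) holds with $K=e$. By Proposition~\ref{aux} (with
$\gamma=\frac12$) and \eqref{barrier}, the set $E$ admits a
$\frac1{4A}$-barrier if $a$ and $\delta_2$ are small enough.
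Lemma~\ref{maxp}, applied to $a-v$ with $M=a$, gives $v\ge a/2$ on $B_{1/8}$.
\end{proof}

\begin{prop}\label{metconv}
If $(\vp_k)$ is asymptotically flat, then $g_k\to\Id$ locally uniformly on
$B_1$.
\end{prop}

\begin{proof}
As before, it suffices to consider the origin. Fix $\eta>0$, small in terms of
$n$. Dilate with $x=0$ and $r^2=a\eta/2$, and multiply the potential by
$e^{-F_k(0)/n}$, which tends to $1$. By Theorem~\ref{volconv}, for large $k$
the resulting potential $\vp$ satisfies on $B_1$
\[F(0)=0,\qquad\osc F\le\eta,\qquad|S|\le a\eta,\qquad
\big|\vp-|z|^2\big|\le\eta .\]
It is enough to deduce from these bounds that $\|g(0)-\Id\|\le C\eta$.

Set $\Omega_j:=(1-a/2)^j\eta$, $d_0:=\eta$ and $d_{j+1}:=d_j/2+C_3\Omega_j$.
Then $\sum d_j\le C\eta\le\min\{\delta_1,\delta_2\}$. We construct potentials
$\vp^{(j)}$, with $\vp^{(0)}=\vp$, such that on $B_1$
\[F^{(j)}(0)=0,\qquad\osc F^{(j)}\le\Omega_j,\qquad|S^{(j)}|\le a\Omega_j,
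\qquad\big|\vp^{(j)}-|z|^2\big|\le d_j .\]
Given $\vp^{(j)}$, we have $|F^{(j)}|\le\Omega_j$. So Lemma~\ref{rescale}
applies with $t=\Omega_j$, $\psi=0$ and $\tau=0$, and we set
$\vp^{(j+1)}:=(\vp^{(j)})^\sharp$. The bound on $\osc F^{(j+1)}$ is given by
Lemma~\ref{oscil} with $v=F^{(j)}$. The bound on $S^{(j+1)}$ holds because
$\rho^2\le1-a/2$.

The matrices $M_j$ used in these rescalings satisfy $\|M_j-\Id\|\le C_3d_j$.
So the products $M_0\cdots M_j$ converge to a matrix $N$ with
$\|N-\Id\|\le C\eta$. Since $g$ is continuous at the origin, the Levi forms of
the $\vp^{(j)}$ converge uniformly to the constant form $N^*g(0)$, the
pull-back of $g(0)$ by $N$. On the other hand, $\vp^{(j)}\to|z|^2$ uniformly.
Hence $N^*g(0)=\Id$, which proves the claim.
\end{proof}

\subsection{The case of surfaces}\label{ssec2}

The following Bernstein type estimate is essentially contained in the local
estimates of \cite{CC}.

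\begin{lem}\label{surf}
If $n=2$, and $|S|\le K$ and $|\nabla\vp|\le K$ on $B_1$, then $e^F\le C(K)$
on $B_{3/4}$.
\end{lem}

\begin{proof}
In this proof, subscripts denote derivatives and repeated indices are summed.
Set $P:=\vp_k\vp_{\bar k}\le K^2$ and
$Q:=g^{i\bar j}\vp_{ki}\vp_{\bar k\bar j}$. Since $L\vp_k=F_k$, we have
\[LP=Q+\tr g+2\Re(\vp_{\bar k}F_k).\]
Moreover,
\[|\vp_{\bar k}P_k|\le P\big((Q\tr g)^{1/2}+\tr g\big)
\le\tfrac12K^2(Q+3\tr g).\]

Let $c:=1/6K^2$ and $h:=(7/8)^2-|z|^2$, and consider a maximum point of
$F+cP+2\log h$ in $B_{7/8}$. At this point $F_k=-cP_k-2h_k/h$, so that
$LP\ge\frac12\tr g-4K/h$. We also have $L\log h\ge-T/h^2$, and $T=e^{-F}\tr g$
because $n=2$. Therefore
\[0\ge-K-\frac{4cK}{h}+\Big(\frac c2-\frac{2}{h^2e^F}\Big)\tr g .\]
So either $h^2e^F\le8/c$ or $h\tr g\le C(K)$. As $e^F\le(\tr g)^2$, in both
cases $h^2e^F\le C(K)$ at the maximum point. Since $0\le cP\le1$, a bound of
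the same form holds on all of $B_{7/8}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{ssec3}

Let $(\vp_k)$ satisfy the assumptions of the theorem, with a fixed $K$ and
with $\delta_k\to0$. We have to show that $\vp_k\to|z|^2$ in
$C^{3,\alpha}(B_{1/2})$.

By Lemma~\ref{surf}, after increasing $K$ we may assume that (a) or (b) holds
on $B_{3/4}$. Let $r:=1/8K$. For any points $x_k\in\ol B_{5/8}$, the sequence
$(\vp_k^{x_k,r})$ is then asymptotically flat. By Proposition~\ref{metconv},
$g_k\to\Id$ uniformly on $B_{5/8}$. In particular, $F_k$ is uniformly bounded
there, and $\nabla\vp_k$ is uniformly bounded on compact subsets of $B_{5/8}$.

What remains is linear theory \cite[Chapters 6 and 9]{GT}, applied on a finite
sequence of shrinking balls containing $\ol B_{1/2}$. Fix
$\alpha'\in(\alpha,1)$ and set $p:=2n/(1-\alpha')$. The coefficients of $L_k$
converge uniformly to constants. So for large $k$, the interior $W^{2,p}$
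estimate holds for $L_k$ with a uniform constant.

Applied to $L_kF_k=-S_k$, it bounds $F_k$ in $C^{1,\alpha'}$. For a real
coordinate derivative $\partial_e$, we have
\begin{equation}\label{diffeq}
L_k(\partial_e\vp_k)=\partial_eF_k ,
\end{equation}
so the same estimate bounds $\vp_k$ in $C^{2,\alpha'}$. The Schauder estimate
for \eqref{diffeq} then bounds $\vp_k$ in $C^{3,\alpha'}$. We conclude by the
Arzel\`a-Ascoli theorem.\qed

\begin{rem}\label{sharp}
For $n\ge2$, the theorem is false if the uniform norm is replaced with an
$L^p$ norm, $p<\infty$, even when $F=0$. Indeed, let
\[v_k:=|z|^2+k^{-1}\log(|z_1|^2+e^{-2k}),\]
and solve $\MA(\vp_k)=1$ on $B_1$ with $\vp_k=v_k$ on the boundary. By the
comparison principle, $v_k\le\vp_k\le|z|^2+k^{-1}\log2$. Hence
$\vp_k\to|z|^2$ in $L^p$ for every finite $p$. However, $\vp_k=-1$ on
$\partial B_1\cap\{z_1=0\}$, so $\vp_k(0)\le-1$ by the maximum principle.
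\end{rem}

\subsection{Proof of Corollaries~\ref{corB} and \ref{corC}}\label{ssec4}

We start with Corollary~\ref{corB}. After a complex affine change of
coordinates and the subtraction of a pluriharmonic polynomial, we may assume
that $x=0$ and $\vp=|z|^2+o(|z|^2)$. As $r\to0$, the functions $r^{-2}\vp(rz)$
converge to $|z|^2$ uniformly on $B_1$, and in $C^1$ if $\vp$ is $C^2$. Bounds
on the volume density are unchanged by this rescaling.

So there is a constant $K$, independent of $r$, such that for each small $r$
and all large $k$ the function $r^{-2}\vp_k(rz)$ satisfies $|S|\le K$ and one
of (a), (b), (c). Fix $r$ small enough for Theorem~\ref{thmA} to apply with a
small $\ep$. On $B_{r/2}$, the metrics $g_k$ are then uniformly positive and
bounded in $C^{1,\alpha}$. Since $S_k$ is constant, Schauder estimates applied
alternately to $L_kF_k=-S_k$ and to \eqref{diffeq} bound all derivatives of
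$\vp_k$ on $B_{r/4}$. This proves Corollary~\ref{corB}.

For Corollary~\ref{corC}, set $\vp_R(z):=R^{-2}\vp(Rz)$. For $R\ge1$, these
potentials are scalar-flat on $B_1$ and satisfy one of (a), (b), (c) with a
fixed $K$. They converge uniformly to $|z|^2$ as $R\to\infty$. By
Theorem~\ref{thmA}, they converge in $C^3(B_{1/2})$. For every $x\in\C^n$, the
real Hessian $D^2\vp(x)=D^2\vp_R(x/R)$ is therefore that of $|z|^2$. Hence
$\vp-|z|^2$ is affine.\qed

\end{document}
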